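\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{caution}[theorem]{Caution}
\numberwithin{equation}{section}

\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\hg}{{}_2F_1}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Watson Integrals of Cubic Lattices with Three Neighbour Shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the Watson integral of the cubic lattice with arbitrary first, second and third neighbour couplings. This gives the return probability of every random walk on $\mb{Z}^3$ with cubic symmetry and steps in $\{-1,0,1\}^3$. The answer is a quadratic form in the hypergeometric functions attached to the Shimura curve of discriminant $6$, and Watson's three integrals correspond to the three elliptic points. We prove that no formula in complete elliptic integrals exists, and we obtain $10$ evaluations as products of gamma values. We also express the Green function at the origin, for all energies below the band and without cubic symmetry, through an arithmetic-geometric mean of five terms.
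\end{abstract}
\maketitle

\section*{Introduction}
Let $E$ be a real polynomial of degree at most one in each of $X_1,X_2,X_3$, nonnegative on $[-1,1]^3$. It is the symbol of a difference operator on $\mb{Z}^3$ that couples each site to its $26$ neighbours. The {\em lattice Green function} of this operator at the origin is
$$G(E):=\frac1{\pi^3}\int_{[0,\pi]^3}\frac{d\theta_1\,d\theta_2\,d\theta_3}{E(\cos\theta_1,\cos\theta_2,\cos\theta_3)}.$$
The {\em Watson integral} with couplings $J=(J_1,J_2,J_3)$ is $I(J):=G(E_J)$, where
$$E_J=J_1\sum_i(1-X_i)+J_2\sum_{i<j}(1-X_iX_j)+J_3(1-X_1X_2X_3).$$
Suppose that a random walk moves to each first, second and third neighbour with probability $J_1/2$, $J_2/4$ and $J_3/8$ respectively. Then it returns to its starting point with probability $1-1/I(J)$.

In 1939 Watson \cite{Wa} computed $I(J)$ when only one coupling is present. These are the simple, face-centred and body-centred cubic lattices, and each value is an algebraic multiple of $\mathbf K^2/\pi^2$ for a complete elliptic integral $\mathbf K$ at a singular modulus. Later work allowed a variable energy \cite{Jo,JZ}, some anisotropy, and special mixtures of couplings \cite{Gl,Ra,DJ,JDZ}; see the surveys \cite{Gu,Zu}. Guttmann points out in \cite[Section 1.3]{Gu} that the outcome has always been a product of two elliptic integrals. The recent work of Nasr and Maillard \cite{NM} on the hyperkagome lattice again leads to a classical modular curve.

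To our knowledge, the evaluation of $I(J)$ for general couplings has remained open, even for $J_3=0$. The Green functions of the standard $19$-point and $27$-point Laplacians, for instance, are obtained numerically \cite{KC}. The closest result we know is due to van Hoeij, van Straten and Zudilin \cite{HSZ}. They consider the generating function of the cubes of Legendre polynomials, which corresponds to $E=w-\prod_i(a+X_i)$, and decompose its differential operator as a symmetric product of two operators of order $2$.

Our first goal is to evaluate $I(J)$ for all couplings. Put
\begin{equation}\label{eq:ez}
\begin{gathered}
e_1=2J_1+4J_2+2J_3,\qquad e_2=4J_1+4J_2,\qquad e_3=6J_1+2J_3,\\
z=\frac{e_1e_3}{e_2^2},\qquad t=\frac{27(z-1)^2}{4z^3}.
\end{gathered}
\end{equation}

\begin{theorem}\label{T:intro1}
If $e_1,e_2>0$ and $e_3\ge0$, then $I(J)=W(z)/\sqrt{e_1e_2}$ for a function $W$ of $z$ alone. For $3/4\le z\le3$ we have
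$$W(z)=\frac{\Gamma(\frac14)^4}{4\pi^3z^{1/4}}\,\hg\Big(\frac1{24},\frac5{24};\frac34;t\Big)^2+\frac{12\pi(z-1)}{\Gamma(\frac14)^4z^{7/4}}\,\hg\Big(\frac7{24},\frac{11}{24};\frac54;t\Big)^2.$$
Formulas of the same kind for the other values of $z$ are given in Theorem \ref{T:W}.
\end{theorem}

These hypergeometric functions belong to the Atkin-Lehner quotient of the Shimura curve of discriminant $6$. Watson's three lattices are mapped to its three elliptic points, which accounts for the singular moduli in his formulas. The curve has no cusps, and we use this to show that the pattern noted by Guttmann does not persist.

\begin{theorem}\label{T:intro2}
The function $W(z)$ is transcendental over any field generated over $\mb C(z)$ by complete elliptic integrals whose moduli are algebraic functions of $z$.
\end{theorem}

Evaluations of Watson's type do survive at the CM points of the curve. We deduce them from Theorem \ref{T:intro1} and the work of Yang \cite{Ya}.

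\begin{theorem}\label{T:intro3}
If $z>0$ and $t\ne0,1$ is a CM value, then $\pi W(z)$ is an algebraic multiple of a Chowla-Selberg product. Ten rational cases are listed in Table \ref{tab:CM}. For example,
$$I(1,1,0)=\frac{\sqrt2}{42\pi}\prod_{a=1}^{83}\Gamma\Big(\frac a{84}\Big)^{\chi_{-84}(a)/4}\approx0.21132.$$
\end{theorem}

Our second goal is to compute $G(E)$ for all $E$. This family has eight parameters. It contains the three-shell cubic lattice at every energy below the band, together with its orthorhombic deformations.

\begin{theorem}\label{T:intro4}
The number $1/G(E)$ is the limit of an explicit mean iteration of five terms which involves only square roots. The iteration is given in Definition \ref{D:mean}, and its initial values in \eqref{eq:rs}.
\end{theorem}

\noindent Means attached to periods in several variables go back to Borchardt. Matsumoto and Terasoma \cite{MT} obtained means of four terms for the $K3$ double planes branched along six lines, using duplication formulas for theta constants over $\mb Z[i]$. Our iteration is modelled on those duplication formulas, but the proof is a direct manipulation of integrals.

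\subsection*{Organization}
In Section \ref{S:shells} we reduce $I(J)$ to the function $W$. In Section \ref{S:ODE} we find the differential equation of $W$ and solve it. Section \ref{S:eval} contains the closed form (Theorem \ref{T:W}) and the impossibility of an elliptic formula (Theorem \ref{T:noell}). Section \ref{S:CM} treats the CM points (Theorem \ref{T:CM}). Section \ref{S:AGM}, which is independent of Sections \ref{S:ODE}--\ref{S:CM}, establishes the mean (Theorem \ref{T:AGM}).

\subsection*{Notations and Conventions}
We write $\vartheta=z\frac d{dz}$, and $\chi_d$ is the Kronecker character. Roots of positive numbers are positive, and we use principal branches near the positive axis. The symbol $\CT$ stands for the average over the circle $|x|=1$. Decimal values are illustrations and play no role in the proofs.

\section{Lattices with Three Shells}\label{S:shells}
\subsection{Vertex Values}
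The polynomial $E$ is determined by its values
$$e_{ijk}=E\big((-1)^i,(-1)^j,(-1)^k\big),\qquad i,j,k\in\{0,1\},$$
and $E\ge0$ on the cube if and only if all $e_{ijk}\ge0$. Substituting $u_i=\tan^2(\theta_i/2)$ gives
\begin{equation}\label{eq:vertex}
G(E)=\frac1{\pi^3}\int_{\mb R_{>0}^3}\frac1{\sum e_{ijk}u_1^iu_2^ju_3^k}\,\frac{du_1du_2du_3}{\sqrt{u_1u_2u_3}}.
\end{equation}
For $E=E_J$ we have $e_{000}=0$, and otherwise $e_{ijk}=e_{i+j+k}$ in the notation of \eqref{eq:ez}.

\subsection{Reduction to One Parameter}
Let $\Delta$ be the triangle $v_1+v_2+v_3=1$, $v_i>0$, with the measure $dv=dv_1dv_2$. Let $\sigma_2,\sigma_3$ be the elementary symmetric functions of the $v_i$. Then $3\sigma_3\le\sigma_2^2$, and $(\sigma_2\sigma_3)^{-1/2}$ is integrable on $\Delta$. We define
\begin{equation}\label{eq:W}
W(z):=\frac1{\pi^2}\int_\Delta\Big(1+2\sqrt z\,\frac{\sqrt{\sigma_3}}{\sigma_2}\Big)^{-1/2}\frac{dv}{\sqrt{\sigma_2\sigma_3}}.
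\end{equation}
This is a holomorphic function of $\sqrt z$ on $\mb C\setminus(-\infty,-\sqrt3/2]$. In particular $W$ is analytic at every $z>0$.

\begin{lemma}\label{L:reduce}
If $e_1,e_2>0$ and $e_3\ge0$, then $I(J)=W(z)/\sqrt{e_1e_2}$.
\end{lemma}
\begin{proof}
Put $u=\rho v$ with $v\in\Delta$ in \eqref{eq:vertex}. Then
$$I(J)=\frac1{\pi^3}\int_\Delta\frac{dv}{\sqrt{\sigma_3}}\int_0^\infty\frac{\rho^{-1/2}\,d\rho}{e_1+e_2\sigma_2\rho+e_3\sigma_3\rho^2}.$$
The inner integral is elementary and equals $\pi e_1^{-1/2}(e_2\sigma_2+2\sqrt{e_1e_3\sigma_3})^{-1/2}$.
\end{proof}

We shall use two of Watson's evaluations \cite{Wa}:
$$\alpha:=I(0,0,1)=\frac{\Gamma(\frac14)^4}{4\pi^3},\qquad \gamma:=4I(0,1,0)=\frac{3\,\Gamma(\frac13)^6}{2^{8/3}\pi^4}.$$

\begin{lemma}\label{L:init}
We have $W(1)=\alpha$, and $W(z)=\gamma-\frac2\pi\sqrt z+O(z)$ as $z\to0$.
\end{lemma}
\begin{proof}
For $J=(1,1,1)$ we have $e_1=e_2=e_3=8$ and $E_J=8-\prod_i(1+X_i)$. Expanding $1/E_J$ in a geometric series gives $W(1)=\sum_n\binom{2n}n^364^{-n}$. The geometric series for $I(0,0,1)$ gives the same sum. For $J=(0,1,0)$ we have $e_1=e_2=4$ and $e_3=0$, so $W(0)=\gamma$.

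The coefficient of $\sqrt z$ in \eqref{eq:W} is $-\pi^{-2}\int_\Delta\sigma_2^{-3/2}dv$. With $v=(x,1-x,\rho)/(1+\rho)$ we get
$$\int_\Delta\frac{dv}{\sigma_2^{3/2}}=\int_0^1\int_0^\infty\frac{d\rho\,dx}{(\rho+x(1-x))^{3/2}}=2\pi.\qedhere$$
\end{proof}

Table \ref{tab:lattices} shows where some familiar lattices lie.

\renewcommand{\arraystretch}{1.3}
\begin{table}[ht]
\caption{\label{tab:lattices} List of lattices}
$\begin{array}{|c|c|c|c|c|}\hline
\text{lattice}&J\text{ up to scale}&z&t&W(z)\\ \hline
\text{simple cubic}&(1,0,0)&3/4&1&1.42966\\ \hline
\text{face-centred cubic}&(0,1,0)&0&\infty&1.79288\\ \hline
\text{body-centred cubic}&(0,0,1)&\infty&0&\text{Remark \ref{r:bcc}}\\ \hline\hline
\text{$19$-point Laplacian}&(1,1,0)&9/16&196/27&1.46408\\ \hline
\text{$27$-point Laplacian}&(7,3,2)&69/80&2420/12167&1.41220\\ \hline
\text{uniform walk, $18$ steps}&(1,2,0)&5/12&3969/125&1.49770\\ \hline
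\text{uniform walk, $26$ steps}&(1,2,4)&7/4&243/343&1.31700\\ \hline
\end{array}$
\end{table}

\section{The Differential Equation}\label{S:ODE}
\subsection{Moments on the Triangle}
For $a\ge0$ we set
$$g_a=\sigma_2^{-2a-1/2}\sigma_3^{a-1/2},\qquad\mu(a)=\int_\Delta g_a\,dv,\qquad\nu(a)=\int_\Delta\sigma_2g_a\,dv.$$
The integrals converge because $g_a\le(\sigma_2\sigma_3)^{-1/2}$. For $0\le z<3/4$ the binomial series gives
\begin{equation}\label{eq:series}
W(z)=\sum_{n\ge0}c_nz^{n/2},\qquad c_n=b_n\,\mu(n/2),\qquad b_n=\frac{(-2)^n(\frac12)_n}{\pi^2\,n!}.
\end{equation}

\begin{lemma}\label{L:contig}
For $a\ge0$ we have
\begin{align}
3(4a+1)\nu(a+1)&=\mu(a)+2(2a-3)\nu(a),\label{eq:A}\\
3(2a-1)\nu(a+1)&=2(4a+3)\mu(a+1)-(2a+1)\mu(a).\label{eq:B}
\end{align}
\end{lemma}
\begin{proof}
The vector fields
$$U=\sum_iv_i(1-v_i-2\sigma_2)\frac\partial{\partial v_i},\qquad V=\sigma_3\sum_i(1-3v_i)\frac\partial{\partial v_i}$$
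are tangent to the plane of $\Delta$. In this plane
\begin{align*}
U\sigma_2&=\sigma_2+3\sigma_3-4\sigma_2^2,&U\sigma_3&=\sigma_3(2-6\sigma_2),&\dv U&=2-8\sigma_2,\\
V\sigma_2&=\sigma_3(2-6\sigma_2),&V\sigma_3&=\sigma_3(\sigma_2-9\sigma_3),&\dv V&=\sigma_2-15\sigma_3.
\end{align*}
Since $g_{a+1}=g_a\sigma_3/\sigma_2^2$, it follows that
\begin{align*}
2\dv(g_aU)&=g_a+2(2a-3)\sigma_2g_a-3(4a+1)\sigma_2g_{a+1},\\
2\dv(g_aV/\sigma_2)&=(2a+1)g_a+3(2a-1)\sigma_2g_{a+1}-2(4a+3)g_{a+1}.
\end{align*}
It remains to see that both divergences have integral zero.

We integrate over the hexagon $\epsilon'\le v_i\le1-\epsilon$, and let first $\epsilon'$ and then $\epsilon$ tend to $0$. The $i$-th components of $U$ and $V$ are divisible by $v_i$. So for fixed $\epsilon$ the flux through $v_i=\epsilon'$ is $O(\sqrt{\epsilon'})$. On the side $v_3=1-\epsilon$ the fields $U$ and $V/\sigma_2$ are $O(\epsilon)$, while $g_a=O((\epsilon v_1v_2)^{-1/2})$. The integral of $(v_1v_2)^{-1/2}dv_1$ along this side is at most $\pi$, so the flux is $O(\sqrt\epsilon)$. The other two sides are symmetric to this one.
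\end{proof}

\begin{proposition}\label{P:ODE}
The function $W$ is a linear combination of products of two solutions of
\begin{equation}\label{eq:Lame}
\Pi y''+\frac12\Pi'y'+\frac{3z-2}{16}\,y=0,\qquad\Pi=z(1-z)(3-4z).
\end{equation}
\end{proposition}
\begin{proof}
Let $a\ge1$. We multiply \eqref{eq:A} by $3(2a-1)$, and eliminate $\nu$ using \eqref{eq:B} at $a$ and at $a-1$. The result is
$$3(4a+1)(4a+3)\mu(a+1)-(28a^2+2)\mu(a)+(2a-1)^2\mu(a-1)=0.$$
We take $a=n/2$ and multiply by $nb_n$. Since $\frac{b_{n+2}}{b_n}=\frac{(2n+1)(2n+3)}{(n+1)(n+2)}$, we obtain
\begin{equation}\label{eq:rec}
3n(n+1)(n+2)c_{n+2}-n(7n^2+2)c_n+(n-1)(2n-1)(2n-3)c_{n-2}=0
\end{equation}
for $n\ge2$. At $a=\frac12$ the relation \eqref{eq:B} reads $5\mu(\frac32)=\mu(\frac12)$. Hence $2c_3=c_1$, which is \eqref{eq:rec} for $n=1$. If we set $c_n=0$ for $n<0$, then \eqref{eq:rec} is trivially true for $n\le0$.

Put $p=\Pi/z^2=3z^{-1}-7+4z$, $q=(3z-2)/16$ and $D=\sqrt p\,\vartheta$. Then \eqref{eq:Lame} is $(D^2+q)y=0$. The products of its solutions span the kernel of $D^3+4qD+2D(q)=\sqrt p\,L$, where
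$$L=p\vartheta^3+\tfrac32\vartheta(p)\vartheta^2+\big(\tfrac12\vartheta^2(p)+4q\big)\vartheta+2\vartheta(q).$$
Explicitly,
$$8Lz^k=12k(2k-1)(k-1)z^{k-1}-4k(14k^2+1)z^k+(2k+1)(4k+1)(4k+3)z^{k+1}.$$
So the coefficient of $z^{n/2}$ in $8LW$ is the left side of \eqref{eq:rec}. Thus $LW=0$ near $0$, and everywhere by analytic continuation.
\end{proof}

\subsection{Descent to a Hypergeometric Equation}
Let $\mc H$ be the hypergeometric equation in $t$ with parameters $(\frac1{24},\frac5{24};\frac34)$. Its exponents at $t=0,1,\infty$ are $\{0,\frac14\}$, $\{0,\frac12\}$ and $\{\frac1{24},\frac5{24}\}$. Its projective monodromy group is therefore the hyperbolic triangle group $(2,4,6)$.

\begin{lemma}\label{L:pullback}
The solutions of \eqref{eq:Lame} are the functions $z^{-1/8}f(t(z))$, where $f$ solves $\mc H$.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{eq:Belyi}
t=\frac{27(z-1)^2}{4z^3},\qquad1-t=\frac{(4z-3)(z-3)^2}{4z^3}.
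\end{equation}
By the Riemann-Hurwitz formula this map is ramified only at $z=0,1,3$. The functions $z^{-1/8}f(t(z))$ satisfy a Fuchsian equation with exponents $\{0,\frac12\}$ at $z=0,\frac34,1$ and $\{\frac18,\frac38\}$ at $z=\infty$. At $z=3$ there are holomorphic solutions of orders $0$ and $1$, so this point is ordinary.

The equation must then have the form $\Pi y''+\frac12\Pi'y'+(\frac3{16}z+\kappa)y=0$ for a constant $\kappa$. The solution $z^{-1/8}\hg(\frac1{24},\frac5{24};\frac34;t)$ has $y(1)=1$ and $y'(1)=-\frac18$. As $\Pi(1)=0$ and $\Pi'(1)=1$, we get $\kappa=-\frac18$.
\end{proof}

\section{Evaluating the Watson Integral}\label{S:eval}
\subsection{The Closed Form}
We abbreviate
\begin{align*}
F_1&=\hg(\tfrac1{24},\tfrac5{24};\tfrac34;t),&F_2&=\hg(\tfrac7{24},\tfrac{11}{24};\tfrac54;t),\\
H_1&=\hg(\tfrac1{24},\tfrac7{24};\tfrac56;t^{-1}),&H_2&=\hg(\tfrac5{24},\tfrac{11}{24};\tfrac76;t^{-1}).
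\end{align*}
By \eqref{eq:Belyi}, the series $F_j$ converge for $z\ge\frac34$ and the series $H_j$ converge for $0\le z\le\frac34$. With $\beta=2/(\sqrt3\,\pi^2\alpha)$ we put
\begin{align*}
f_1&=\alpha^{1/2}F_1,&f_2&=\beta^{1/2}t^{1/4}F_2,\\
h_1&=(1-z)^{-1/12}H_1,&h_2&=z^{1/2}(1-z)^{-5/12}H_2.
\end{align*}
The standard bases of $\mc H$ at $0$ and $\infty$ are $F_1,\,t^{1/4}F_2$ and $t^{-1/24}H_1,\,t^{-5/24}H_2$. So by Lemma \ref{L:pullback} both $z^{-1/8}f_1,\,z^{-1/8}f_2$ and $h_1,h_2$ are bases of solutions of \eqref{eq:Lame}.

\begin{lemma}\label{L:connect}
Let $\varepsilon=\sqrt3+\sqrt2$. There are solutions $\phi,\psi$ of $\mc H$ on $0<t<1$, with $\phi$ and $\psi/\sqrt{1-t}$ holomorphic and nonzero at $t=1$, such that
$$f_1=\varepsilon\phi-\psi,\qquad f_2=\phi-\varepsilon\psi.$$
\end{lemma}
\begin{proof}
For $c=a+b+\frac12$, Gauss's connection formula gives
$$\hg(a,b;c;t)=\frac{\sqrt\pi\,\Gamma(c)}{\Gamma(a+\frac12)\Gamma(b+\frac12)}-\frac{2\sqrt\pi\,\Gamma(c)}{\Gamma(a)\Gamma(b)}\sqrt{1-t}+O(1-t).$$
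Thus $f_j=A_j-B_j\sqrt{1-t}+O(1-t)$ with $A_j,B_j>0$. By the duplication formula,
$$A_1B_1=\frac{\alpha\,\Gamma(\frac34)^2}{\sqrt2\,\Gamma(\frac1{12})\Gamma(\frac5{12})},\qquad A_2B_2=\frac{\sqrt2\,\beta\,\Gamma(\frac54)^2}{\Gamma(\frac7{12})\Gamma(\frac{11}{12})}.$$
The triplication formula gives
$$\Gamma(\tfrac1{12})\Gamma(\tfrac5{12})=2\pi\,3^{1/4}\frac{\Gamma(\frac14)}{\Gamma(\frac34)},\qquad\Gamma(\tfrac7{12})\Gamma(\tfrac{11}{12})=2\pi\,3^{-1/4}\frac{\Gamma(\frac34)}{\Gamma(\frac14)}.$$
Using $\Gamma(\frac14)\Gamma(\frac34)=\pi\sqrt2$, we find $A_1B_1=A_2B_2=(4\pi\,3^{1/4})^{-1}$. By the reflection formula,
$$\frac{A_1B_2}{A_2B_1}=\frac{\sin\frac{7\pi}{24}\,\sin\frac{11\pi}{24}}{\sin\frac\pi{24}\,\sin\frac{5\pi}{24}}=\frac{\sqrt3+\sqrt2}{\sqrt3-\sqrt2}=\varepsilon^2.$$
Hence $A_1/A_2=B_2/B_1=\varepsilon$. We take for $\phi$ and $\psi$ the local solutions at $t=1$ of exponents $0$ and $\frac12$, with leading terms $A_2$ and $B_1\sqrt{1-t}$.
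\end{proof}

\begin{theorem}\label{T:W}
We have
$$W(z)=\begin{cases}
\gamma h_1^2-\dfrac2\pi h_1h_2+\dfrac2{\pi^2\gamma}h_2^2&\text{if }0\le z\le\frac34,\\[2ex]
z^{-1/4}(f_1^2-f_2^2)&\text{if }\frac34\le z\le1,\\[1ex]
z^{-1/4}(f_1^2+f_2^2)&\text{if }1\le z\le3,\\[1ex]
2z^{-1/4}(f_1^2-\sqrt3f_1f_2+f_2^2)&\text{if }z\ge3.
\end{cases}$$
\end{theorem}
\begin{proof}
By continuity we may ignore the endpoints. On $\frac34<z<1$, Proposition \ref{P:ODE} gives
$$z^{1/4}W=x_1f_1^2+x_2f_1f_2+x_3f_2^2$$
with constants $x_i$. On this interval $t^{1/2}=\frac{3\sqrt3}2(1-z)z^{-3/2}$. So $f_1^2$ and $f_2^2$ extend analytically across $z=1$, whereas $f_1f_2$ has a branch point there. Since $W$ is analytic, $x_2=0$. Then $W(1)=\alpha$ gives $x_1=1$. At $z=\frac34$ the function $1-t$ has a simple zero, so the coefficient of $\phi\psi$ in $f_1^2+x_3f_2^2$ must vanish. By Lemma \ref{L:connect} it equals $-2\varepsilon(1+x_3)$. This proves the second case.

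The analytic continuation of $t^{1/2}$ across $z=1$ is $-t^{1/2}$, which gives the third case. In the same way $\psi$ changes sign across $z=3$. Since $\varepsilon^2+1=2\sqrt3\,\varepsilon$, we have
$$f_1^2+f_2^2=2\varepsilon\big(\sqrt3(\phi^2+\psi^2)-2\phi\psi\big),\qquad f_1f_2=\varepsilon\big(\phi^2+\psi^2-2\sqrt3\,\phi\psi\big).$$
The substitution $\psi\mapsto-\psi$ turns the first expression into $2(f_1^2+f_2^2)-2\sqrt3f_1f_2$. This is the fourth case.

For the first case, write $W=ay_1^2+by_1y_2+cy_2^2$ in any basis $y_1,y_2$ of solutions of \eqref{eq:Lame}. The quantity
$$(b^2-4ac)\,\Pi\,(y_1y_2'-y_1'y_2)^2$$
does not depend on the basis, and it is constant by Abel's formula. We evaluate it in the basis $y_j=z^{-1/8}f_j$ as $z\to1^-$. Here $y_1^2\to\alpha$, $y_2^2\sim3(1-z)/(\pi^2\alpha)$ and $\Pi\sim z-1$, so the constant is $-3/\pi^2$. In the basis $h_1,h_2$, letting $z\to0$ gives $\frac34(b^2-4ac)$. In that basis $a=\gamma$ and $b=-2/\pi$ by Lemma \ref{L:init}. Therefore $c=2/(\pi^2\gamma)$.
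\end{proof}

\noindent Since $\beta t^{1/2}=12\pi\,\Gamma(\frac14)^{-4}|z-1|z^{-3/2}$, this proves Theorem \ref{T:intro1}.

\begin{remark}\label{r:bcc}
Letting $e_2$ decrease to $0$ in the fourth case, we get $I(J)=2\alpha(e_1^3e_3)^{-1/4}$ for $e_2=0$. By \eqref{eq:vertex} the integral diverges if $e_1=0$ or $e_2=e_3=0$. So $I(J)$ is now known whenever $E_J\ge0$ on the cube.
\end{remark}

\begin{example}\label{ex:king}
Consider the king's walk, which takes each of the $26$ steps with equal probability. Here $J=\frac1{13}(1,2,4)$ and $z=\frac74$. The return probability is
$$1-\frac{6\sqrt6}{13\,W(7/4)}\approx0.1416.$$
\end{example}

\subsection{Nonexistence of an Elliptic Formula}
Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of the first and second kind, and let $\mathbf K',\mathbf E'$ be the complementary ones.

\begin{theorem}\label{T:noell}
Let $k_1,\dots,k_m$ be branches of algebraic functions of $z$ on a disc centred on the positive axis, with $k_j\ne0,\pm1$. Then $W$ is transcendental over the field generated over $\mb C(z)$ by all $\mathbf K(k_j)$, $\mathbf E(k_j)$, $\mathbf K'(k_j)$, $\mathbf E'(k_j)$.
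\end{theorem}
\begin{proof}
We use an argument of Goursat-Kolchin type; see \cite{PS} for differential Galois theory. Constant $k_j$ may be discarded. Choose a compact Riemann surface $C$ on which $z^{1/8}$ and all $k_j$ are meromorphic. Let $V_0$ be the solution space of the pullback of $\mc H$ to $C$. For $j\ge1$ let $V_j$ be the span of $\mathbf K(k_j)$ and $\mathbf K'(k_j)$, which is the solution space of a pullback of Legendre's equation. The Picard-Vessiot field $\mc F$ of $V_1\oplus\dots\oplus V_m$ over $\mb C(C)$ contains the field in the statement.

Let $\mc G$ be the differential Galois group of $V_0\oplus\dots\oplus V_m$, with Lie algebra $\mf g$. The equations are Fuchsian, so $\mc G$ is the Zariski closure of the monodromy group. The Wronskians are algebraic, so $\mf g\subset\bigoplus_j\mf{sl}(V_j)$. The projective monodromy group of each $V_j$ has finite index in a Fuchsian lattice. Hence each projection $\pi_j:\mf g\to\mf{sl}(V_j)$ is onto. Every $\pi_j$ kills the radical of $\mf g$, so $\mf g$ is semisimple, and each $\pi_j$ is nonzero on exactly one simple ideal.

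Suppose that $W$ is algebraic over $\mc F$. Then the ideal $\mf n=\bigcap_{j\ge1}\ker\pi_j$ annihilates $W$. The image $\pi_0(\mf n)$ is $0$ or $\mf{sl}(V_0)$. The second option is impossible, because $z^{1/4}W$ is a nonzero vector of the irreducible module $\operatorname{Sym}^2V_0$. So $\mf n=0$. It follows that some $\pi_j$ with $j\ge1$ is nonzero on the same simple ideal as $\pi_0$. Then $\ker\pi_0=\ker\pi_j$, and $\mf{sl}(V_0)\cong\mf{sl}(V_j)$ as $\mc G$-modules.

Now take a small loop on $C$ around a zero of $k_j$. It acts on $V_j$ by a nontrivial unipotent matrix, and so has infinite order on $\mf{sl}(V_j)$. It has finite order on $V_0$, because all local monodromies of $\mc H$ do. This is a contradiction.
\end{proof}

\begin{remark}
The theorem applies to every algebraic curve of couplings along which $z$ is not constant. For $J=(1-\lambda,\lambda,0)$ we have $z=\frac34(1-\lambda^2)$. So there is already no elliptic formula for the lattice with first and second neighbours.
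\end{remark}

\section{Values at Singular Moduli}\label{S:CM}
The $t$-line is the quotient of the Shimura curve of discriminant $6$ by its Atkin-Lehner group. The points $t=0,1,\infty$ are the CM points of discriminants $-4,-24,-3$ (see \cite{El,Ya}). For an imaginary quadratic field with discriminant $d$, class number $h$ and $w$ roots of unity, put
$$\omega_d=\frac1{\sqrt{|d|}}\prod_{a=1}^{|d|-1}\Gamma\Big(\frac a{|d|}\Big)^{w\chi_d(a)/4h}.$$

\begin{theorem}[{Yang \cite[Theorems 1 and 2]{Ya}}]\label{T:Yang}
Let $t$ be a CM point whose field has discriminant $d$. There are algebraic numbers $\lambda$ and $\rho$ such that
\begin{align*}
F_1^2&=\lambda\,\omega_d^2/\omega_{-4}^2,&F_1F_2&=\rho\,\omega_d^2&&\text{if }0<|t|<1,\\
H_1^2&=\lambda\,\omega_d^2/\omega_{-3}^2,&H_1H_2&=\rho\,\omega_d^2&&\text{if }1<|t|<\infty.
\end{align*}
For each row of Table \ref{tab:CM}, the number $t(z)$ is such a point, and $\lambda,\rho$ are as listed.
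\end{theorem}
\noindent In \cite{Ya} the products $F_1F_2$ and $H_1H_2$ are written as ${}_3F_2$ series, and $(\lambda,\rho)$ is $(A_1^2,A_2)$ or $(B_1^2,B_2)$ in the notation used there.

\begin{theorem}\label{T:CM}
Let $z>0$, and suppose that $t(z)\ne0,1$ is a CM point whose field has discriminant $d$. Then $\pi W(z)/\omega_d^2$ is algebraic. Ten values are given in the last column of Table \ref{tab:CM}.
\end{theorem}
\begin{proof}
The reflection formula gives $\pi\alpha=2\omega_{-4}^2$ and $\pi\gamma=2^{1/3}3^{1/2}\omega_{-3}^2$. Put $\Omega=\omega_d^2/\pi$. We have $\lambda\ne0$, since $F_1$ and $H_1$ are series of positive terms. For $z>\frac34$, Theorem \ref{T:Yang} gives
$$z^{-1/4}f_1^2=\frac{2\lambda}{z^{1/4}}\,\Omega,\qquad z^{-1/4}f_2^2=\frac{3|z-1|\rho^2}{2z^{7/4}\lambda}\,\Omega.$$
For $z<\frac34$ it gives
$$\gamma h_1^2=\frac{2^{1/3}3^{1/2}\lambda}{(1-z)^{1/6}}\,\Omega,\qquad\frac{h_1h_2}\pi=\rho\sqrt{\frac z{1-z}}\,\Omega.$$
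In each case the two displayed numbers determine the remaining term in Theorem \ref{T:W}, and it is again an algebraic multiple of $\Omega$. This proves the first claim.

The last column follows by substitution. We show one row from each half of the table. For $d=-84$ we get $\gamma h_1^2=2\sqrt6(3+\sqrt7)\Omega$ and $h_1h_2/\pi=2\sqrt6\,\Omega$, so
$$W(\tfrac9{16})=2\sqrt6\Big(3+\sqrt7-2+\frac2{3+\sqrt7}\Big)\Omega=8\sqrt6\,\Omega.$$
For $d=-148$ the numbers $z^{-1/4}f_j^2$ are $6(7\pm\sqrt{37})\Omega$. Since $z>3$, we get $W=2(84-36)\Omega=96\,\Omega$.
\end{proof}

\renewcommand{\arraystretch}{1.6}
\begin{table}[ht]
\caption{\label{tab:CM} List of values at rational singular moduli}
$\begin{array}{|c|c|c|c|c|}\hline
d&z&\lambda&\rho&\pi W(z)/\omega_d^2\\ \hline
-52&\frac{25}{16}&\frac12\,25^{1/4}(4+\sqrt{13})&\frac{25}6&16\\ \hline
-88&\frac{275}{324}&\frac12\,275^{1/4}(5+\sqrt{22})&\frac{275}{21\sqrt2}&12\sqrt{11}\\ \hline
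-132&\frac{75}{64}&\frac12\,75^{1/4}(6+\sqrt{33})&\frac{75}{2\sqrt{22}}&24\sqrt2\\ \hline
-148&\frac{7225}{1296}&\frac12\,7225^{1/4}(7+\sqrt{37})&\frac{7225}{231}&96\\ \hline
-312&\frac{9075}{9604}&\frac12\,9075^{1/4}(9+\sqrt{78})&\frac{9075}{161\sqrt2}&28\sqrt{39}\\ \hline
-708&\frac{18228675}{2458624}&\frac12\,18228675^{1/4}(15+\sqrt{177})&\frac{18228675}{3619\sqrt{118}}&1008\sqrt2\\ \hline\hline
-84&\frac9{16}&56^{1/6}(3+\sqrt7)&2\sqrt{14/3}&8\sqrt6\\ \hline
-168&\frac{75}{196}&7^{1/6}22^{1/3}(4+\sqrt{14})&\frac{22}5\sqrt7&12\sqrt{21}\\ \hline
-372&\frac{27225}{38416}&62^{1/6}266^{1/3}(7+\sqrt{31})&\frac{266}{55}\sqrt{186}&112\sqrt6\\ \hline
-408&\frac{11475}{58564}&4774^{1/3}(6+\sqrt{34})&\frac{4774}{15\sqrt{17}}&220\sqrt3\\ \hline
\end{array}$
\end{table}

\begin{example}
For $J=(1,1,0)$ we have $e_1e_2=48$ and $z=\frac9{16}$, so $I(J)=2\sqrt2\,\omega_{-84}^2/\pi$. The class number of $\mb Q(\sqrt{-21})$ is $4$, and we obtain the formula in Theorem \ref{T:intro3}. The symbol of the $19$-point Laplacian in \cite{KC} is $-\frac23E_J$, so this also evaluates its Green function at the origin.
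\end{example}

\section{An Arithmetic-Geometric Mean}\label{S:AGM}
\subsection{Five Invariants}
We return to an arbitrary $E$ with vertex values $e_{ijk}\ge0$. To the four long diagonals and the two inscribed tetrahedra of the cube we attach the numbers
\begin{equation}\label{eq:rs}
\begin{gathered}
r_0=\sqrt{e_{000}e_{111}},\quad r_1=\sqrt{e_{100}e_{011}},\quad r_2=\sqrt{e_{010}e_{101}},\quad r_3=\sqrt{e_{001}e_{110}},\\
s=\sqrt{e_{000}e_{011}e_{101}e_{110}}+\sqrt{e_{111}e_{100}e_{010}e_{001}}.
\end{gathered}
\end{equation}
We first show that $G(E)$ depends only on $(r,s)$.

Put $\xi=\cos^2\varphi$ and $\eta=\sin^2\varphi$, and let $\avg{\,\cdot\,}$ be the average over $0\le\varphi\le\pi/2$. If $f$ is homogeneous of degree $-1$, the substitution $u=\eta/\xi$ gives
\begin{equation}\label{eq:avg}
\avg{f(\xi,\eta)}=\frac1\pi\int_0^\infty f(1,u)\frac{du}{\sqrt u}.
\end{equation}
We need two forms of the complete elliptic integral:
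$$N(a,b)=\avg{(a\xi+b\eta)^{-1/2}},\qquad R(b,\delta)=\frac1\pi\int_0^\infty\frac{du}{\sqrt{u(u^2+bu+\delta)}}.$$
Using \eqref{eq:avg} and the rescaling $u\mapsto au/b$, we find
\begin{equation}\label{eq:N}
\avg{\big((a\xi+b\eta)(c\xi+d\eta)\big)^{-1/2}}=N(ad,bc).
\end{equation}
In particular $R(a+b,ab)=N(a,b)$. Now define
\begin{gather*}
\Phi(r,s):=\avg{R(b,\delta)},\\
b=(r_0^2+r_1^2)\xi+(r_2^2+r_3^2)\eta,\qquad\delta=(r_0r_1\xi-r_2r_3\eta)^2+s^2\xi\eta.
\end{gather*}
The function $\Phi$ is real analytic on $\mb R_{>0}^5$. It extends holomorphically to a complex neighbourhood of the point $o=(1,1,1,1,2)$. For $M>0$ we have
\begin{equation}\label{eq:diag}
\Phi(M,M,M,M,2M^2)=R(2M^2,M^4)=1/M.
\end{equation}

\begin{lemma}\label{L:PQ}
Let $P=P_0\xi^2+P_1\xi\eta+P_2\eta^2$ and $Q=Q_0\xi^2+Q_1\xi\eta+Q_2\eta^2$ satisfy
\begin{equation}\label{eq:PQ}
\begin{gathered}
P_1=r_0^2+r_1^2,\quad P_0P_2=r_0^2r_1^2,\quad Q_1=r_2^2+r_3^2,\quad Q_0Q_2=r_2^2r_3^2,\\
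P_0Q_2+P_2Q_0=s^2-2r_0r_1r_2r_3.
\end{gathered}
\end{equation}
Assume either that all $P_i,Q_i,r_i,s$ are positive, or that they are complex with $P,Q$ close to $(\xi+\eta)^2$ and $(r,s)$ close to $o$. Then $\avg{N(P,Q)}=\Phi(r,s)$.
\end{lemma}
\begin{proof}
For positive coefficients, \eqref{eq:avg} and Fubini's theorem give
\begin{align*}
\avg{N(P,Q)}&=\avg{\frac1\pi\int_0^\infty\frac{du}{\sqrt{u\,(\xi P(1,u)+\eta Q(1,u))}}}\\
&=\avg{R\big(P_1\xi+Q_1\eta,\ (P_0\xi+Q_0\eta)(P_2\xi+Q_2\eta)\big)}.
\end{align*}
In the second step we rescaled $u$. The outer terms are holomorphic in the six coefficients near $P=Q=(\xi+\eta)^2$, so they agree there too. By \eqref{eq:PQ} the arguments of $R$ are $b$ and $\delta$.
\end{proof}

\begin{proposition}\label{P:Phi}
If all $e_{ijk}>0$, then $G(E)=\Phi(r,s)$.
\end{proposition}
\begin{proof}
Put $\ell_{jk}=e_{0jk}+e_{1jk}u_1$. In \eqref{eq:vertex}, integration against $du_3/(\pi\sqrt{u_3})$ gives
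$$\big((\ell_{00}+\ell_{10}u_2)(\ell_{01}+\ell_{11}u_2)\big)^{-1/2}.$$
By \eqref{eq:avg} and \eqref{eq:N}, integration in $u_2$ then gives $N(\ell_{00}\ell_{11},\ell_{10}\ell_{01})$. Hence $G(E)=\avg{N(P,Q)}$ with
$$P=(e_{000}\xi+e_{100}\eta)(e_{011}\xi+e_{111}\eta),\quad Q=(e_{010}\xi+e_{110}\eta)(e_{001}\xi+e_{101}\eta).$$
These forms satisfy \eqref{eq:PQ}.
\end{proof}

\subsection{A Landen Transformation}
For $r=(r_0,r_1,r_2,r_3)$ we write
$$y_1=r_0r_1+r_2r_3,\qquad y_2=r_0r_2+r_1r_3,\qquad y_3=r_0r_3+r_1r_2.$$

\begin{lemma}\label{L:half}
Let $(r,s)$ and $(r',s')$ be complex points close to $o$ such that
\begin{gather*}
r_0'=\frac{r_0+r_1}2,\qquad r_1'=\frac{r_2+r_3}2,\qquad r_2'^2+r_3'^2=y_1,\qquad2r_2'r_3'=s,\\
4s'^2=(s+y_2)(s+y_3).
\end{gather*}
Then $\Phi(r,s)=\Phi(r',s')$.
\end{lemma}
\begin{proof}
We start with two classical identities. Let $g,\tilde g$ be small, let $(b,\delta)$ be near $(2,1)$, and let $a,\tilde a$ be near $1$. Then
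\begin{align}
\CT\,(b/2+gx+\tilde gx^{-1})^{-1/2}&=R(b,\delta)\qquad\text{if }16g\tilde g=b^2-4\delta,\label{eq:CT1}\\
\CT\,\big((a+gx)(\tilde a+\tilde gx^{-1})\big)^{-1/2}&=N(a\tilde a,\ a\tilde a-g\tilde g).\label{eq:CT2}
\end{align}
The left side of \eqref{eq:CT1} depends on $g,\tilde g$ only through their product. For $g=\tilde g$ and $x=e^{2i\varphi}$ it becomes $N(b/2+2g,\,b/2-2g)=R(b,\delta)$. Both sides of \eqref{eq:CT2} expand to $(a\tilde a)^{-1/2}\hg(\frac12,\frac12;1;g\tilde g/(a\tilde a))$.

Put $p=r_0'$ and $q=r_1'$. With $b,\delta$ as in the definition of $\Phi$, the binary quadratic form $b^2-4\delta$ vanishes identically at $o$. So near $o$ we can factor it over $\mb C$ as
$$b^2-4\delta=16(pg\xi+qh\eta)(p\tilde g\xi+q\tilde h\eta)$$
with $g,\tilde g,h,\tilde h$ small. The coefficients of $\xi^2$ and $\eta^2$ give $4g\tilde g=(r_0-r_1)^2$ and $4h\tilde h=(r_2-r_3)^2$. Therefore
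\begin{equation}\label{eq:pg}
\begin{aligned}
2(p^2+g\tilde g)&=r_0^2+r_1^2,&p^2-g\tilde g&=r_0r_1,\\
2(q^2+h\tilde h)&=r_2^2+r_3^2,&q^2-h\tilde h&=r_2r_3.
\end{aligned}
\end{equation}
In view of \eqref{eq:pg}, the coefficient of $\xi\eta$ gives
\begin{equation}\label{eq:cross}
pq(g\tilde h+\tilde gh)=p^2q^2+g\tilde gh\tilde h-s^2/4.
\end{equation}
We now apply \eqref{eq:CT1} with \eqref{eq:pg}, then \eqref{eq:N}, and then \eqref{eq:CT2}:
\begin{align*}
\Phi(r,s)&=\CT\avg{\big(\xi(p+gx)(p+\tilde gx^{-1})+\eta(q+hx)(q+\tilde hx^{-1})\big)^{-1/2}}\\
&=\CT\avg{\big(\xi(p+gx)+\eta(q+hx)\big)^{-1/2}\big(\xi(q+\tilde hx^{-1})+\eta(p+\tilde gx^{-1})\big)^{-1/2}}\\
&=\avg{N(P,Q)},
\end{align*}
where
$$P=(p\xi+q\eta)(q\xi+p\eta),\qquad Q=P-(g\xi+h\eta)(\tilde h\xi+\tilde g\eta).$$
Here \eqref{eq:N} is used for complex arguments near $1$, where it holds by analytic continuation.

It remains to check \eqref{eq:PQ} for $(r',s')$. We have $P_1=p^2+q^2$ and $P_0=P_2=pq$. By \eqref{eq:pg} and \eqref{eq:cross},
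$$Q_1=y_1,\qquad Q_0Q_2=(pq-g\tilde h)(pq-\tilde gh)=s^2/4.$$
Finally $4pq=y_2+y_3$ and $16g\tilde gh\tilde h=(y_2-y_3)^2$, so
$$P_0Q_2+P_2Q_0=p^2q^2-g\tilde gh\tilde h+\frac{s^2}4=\frac{y_2y_3+s^2}4=s'^2-pqs.$$
Since $pqs=2r_0'r_1'r_2'r_3'$, Lemma \ref{L:PQ} completes the proof.
\end{proof}

This transformation can send real points to non-real ones. Applying it twice removes that defect.

\begin{definition}\label{D:mean}
The map $\mc T:(r,s)\mapsto(r^+,s^+)$ of $\mb R_{\ge0}^5$ to itself is given by
\begin{gather*}
r_0^+=\frac{r_0+r_1+r_2+r_3}4,\qquad r_j^+=\frac{\sqrt{s+y_j}}2\quad(j=1,2,3),\\
s^+=\frac14\sqrt{s^2+8s(r_0^+)^2+y_1y_2+y_2y_3+y_3y_1+32\,r_0^+r_1^+r_2^+r_3^+}.
\end{gather*}
\end{definition}

\begin{proposition}\label{P:inv}
We have $\Phi\circ\mc T=\Phi$ on $\mb R_{>0}^5$.
\end{proposition}
\begin{proof}
Both sides are real analytic, so we may work near $o$. Choose $(r',s')$ as in Lemma \ref{L:half}, with $r_2',r_3'=\frac12(\sqrt{y_1+s}\pm\sqrt{y_1-s})$. We claim that the lemma applies again to the pair $(r',s')$, $(r^+,s^+)$. The first four conditions read
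\begin{gather*}
\tfrac12(r_0'+r_1')=r_0^+,\qquad\tfrac12(r_2'+r_3')=r_1^+,\\
y_1'=\tfrac14(y_2+y_3)+\tfrac12s=(r_2^+)^2+(r_3^+)^2,\qquad s'=2r_2^+r_3^+,
\end{gather*}
and they are clear. For the fifth we have $y_2'+y_3'=4r_0^+r_1^+$ and
\begin{align*}
y_2'y_3'&=r_0'r_1'(r_2'^2+r_3'^2)+r_2'r_3'(r_0'^2+r_1'^2)\\
&=\tfrac14(y_1-s)(y_2+y_3)+2s(r_0^+)^2.
\end{align*}
Adding $s'^2$ and $s'(y_2'+y_3')$ gives $(s'+y_2')(s'+y_3')=4(s^+)^2$.
\end{proof}

\subsection{The Limit}
\begin{theorem}\label{T:AGM}
For every $(r,s)\in\mb R_{\ge0}^5$ the iterates $\mc T^n(r,s)$ converge to a point $(M,M,M,M,2M^2)$, where $M=M(r,s)$. If $M>0$, the iteration of $\mc T^2$ converges quadratically. If $(r,s)$ is given by \eqref{eq:rs}, then
$$G(E)=1/M(r,s),$$
where $M=0$ means that the integral diverges.
\end{theorem}
\begin{proof}
We use the coordinates $r_0,\dots,r_3$ and $r_4=\sqrt{s/2}$. Then $\mc T$ is continuous, nondecreasing in each variable, and fixes the diagonal pointwise. So along an orbit the smallest coordinate increases, and the largest decreases to some limit $M$.

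If $M=0$, the orbit tends to $0$. Otherwise let $x$ be a limit point of the orbit. The largest coordinate of both $x$ and $\mc T^2x$ is $M$. If $x_i<M$ for some $i\le3$, then Definition \ref{D:mean} shows that all coordinates of $\mc Tx$ are less than $M$. If $x_4<M$, then $(\mc Tx)_1<M$, and so all coordinates of $\mc T^2x$ are less than $M$. Both cases are impossible. Hence $x=(M,\dots,M)$ and the orbit converges.

At a positive point of the diagonal, the differential of $\mc T$ sends $(\epsilon_0,\dots,\epsilon_4)$ to
$$\Big(\bar\epsilon,\ \frac{\bar\epsilon+\epsilon_4}2,\ \frac{\bar\epsilon+\epsilon_4}2,\ \frac{\bar\epsilon+\epsilon_4}2,\ \frac{5\bar\epsilon+3\epsilon_4}8\Big),\qquad\bar\epsilon=\frac{\epsilon_0+\epsilon_1+\epsilon_2+\epsilon_3}4.$$
The last entry is the average of the first four. So the differential of $\mc T^2$ has its image in the diagonal, which gives quadratic convergence.

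If all $e_{ijk}>0$, then $M>0$, and $G(E)=1/M$ follows from Propositions \ref{P:Phi} and \ref{P:inv} and from \eqref{eq:diag}. In general, $M(r,s)$ is both a decreasing and an increasing limit of continuous functions, so it is continuous on $\mb R_{\ge0}^5$. We apply the formula to $E+\epsilon$, let $\epsilon$ decrease to $0$, and use monotone convergence.
\end{proof}

\begin{example}
The three-shell cubic lattice at distance $m\ge0$ below the band has the symbol $E=m+E_J$. Its Green function is $1/M(r,s)$ with
\begin{gather*}
r_0=\sqrt{m(m+e_3)},\qquad r_1=r_2=r_3=\sqrt{(m+e_1)(m+e_2)},\\
s=\sqrt{m(m+e_2)^3}+\sqrt{(m+e_1)^3(m+e_3)}.
\end{gather*}
In particular $W(z)=1/M(0,1,1,1,\sqrt z)$. For the king's walk of Example \ref{ex:king}, three steps give $r_0\approx0.75,\ 0.75904,\ 0.75930$. So $W(\frac74)\approx1.3170$, in agreement with the value given by Theorem \ref{T:W}.
\end{example}

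\begin{caution}
Theorem \ref{T:noell} concerns the dependence on the couplings. For special fixed couplings, $G(m+E_J)$ is a product of elliptic integrals as a function of $m$, as in \cite{Jo,JZ}. We have not classified these couplings.
\end{caution}

\end{document}
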